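# The signature tail of a rectifiable rough path equals its local variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Gao proved that the signature tail of a pure rough path $\exp(tl)$ of degree $m$ equals its local $m$-variation. We prove this for every tree-reduced rectifiable curve in the free nilpotent group of step $m$, for every $m$ and all reasonable tensor norms. We also show that the limsup defining the tail is a limit along the nonzero signature levels, which is new even for pure rough paths.

## 1. Introduction

Let $V$ be a finite-dimensional real normed space. Its tensor powers carry *reasonable* norms:

- **(N1)** $\|x\otimes y\|\le\|x\|\|y\|$;
- **(N2)** $\|f\otimes f'\|\le\|f\|\|f'\|$ for the dual norms;
- **(N3)** permutations of the factors are isometries.

By (N2), equality holds in (N1).

Fix $m\ge1$, and let $\mathcal L_r\subset V^{\otimes r}$ be the space of homogeneous Lie polynomials of degree $r$. Let $\gamma=\gamma^1+\dots+\gamma^m$, where each $\gamma^r:[0,T]\to\mathcal L_r$ is continuous and of bounded variation. Put
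$$\mathbb X_{s,t}=1+\sum_{p\ge1}\int_{s<t_1<\dots<t_p<t}d\gamma_{t_1}\otimes\dots\otimes d\gamma_{t_p}.\tag{1}$$
If $\gamma$ has length $h$ on $[s,t]$, then level $n$ of $\mathbb X_{s,t}$ is $O(h^{n/m})$, and level $r\le m$ is $X^r_{s,t}=\gamma^r_t-\gamma^r_s+O(h^2)$. So the truncation $\mathbf X$ of $\mathbb X$ at level $m$ is a weakly geometric $m$-rough path with signature $g=\sum_n g_n=\mathbb X_{0,T}$. Its local $m$-variation is
$$\Lambda:=\lim_{\text{mesh}\to0}\sum_{r=1}^m\Big(\sum_i\|X^r_{t_{i-1},t_i}\|^{m/r}\Big)^{r/m}=\|\gamma^m\|_{1\text{-var}}.$$

We call such rough paths *rectifiable*. They are exactly the curves of finite Riemannian length in the group $G^{(m)}(V)$ that start at $1$. They include the smooth geometric rough paths of [BFPP]. Pure rough paths are the case $\gamma_t=tl$, $T=1$.

We call $\mathbf X$ *tree-reduced* if $\mathbb X_{s,t}=1$ only when $\gamma$ is constant on $[s,t]$. The signature tail is
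$$L_m(\mathbf X)=\limsup_{n\to\infty}\big((n/m)!\,\|g_n\|\big)^{m/n}.$$

### Previous results

The identity $L_m=\Lambda$ was known in two cases.

- **Constant velocity, any $m$.** For pure rough paths, Boedihardjo, Geng and Souris [BGS] proved $L_m\le\Lambda$. For projective norms they proved a lower bound up to a constant factor. They conjectured equality, and Li and Gao [LG] proved it over $\mathbb R$ and $\mathbb C$.
- **Any velocity, $m=1$.** This is the length conjecture of Hambly–Lyons [HL] and Chang–Lyons–Ni [CLN]. After partial results in [HL, LX, BG2], Medwed [M] proved it, in every real Banach space. For $m=1$ the limit was known to exist [CLN, BG1].

### The new result

Write $M(\rho)=\sum_n\rho^n\|g_n\|$.

**Theorem 1.** *Let $m\ge1$ and let $\mathbf X$ be a tree-reduced rectifiable $m$-rough path.*

**(a)** $\displaystyle\lim_{\rho\to\infty}\rho^{-m}\log M(\rho)=\Lambda$.

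**(b)** $\displaystyle L_m(\mathbf X)=\lim_{k\to\infty}\big(k!\,\|g_{mk}\|\big)^{1/k}=\Lambda$.

**(c)** *If $\Lambda>0$, then $d=\gcd\{n\ge1:g_n\ne0\}$ divides $m$, and $((n/m)!\,\|g_n\|)^{m/n}\to\Lambda$ as $n\to\infty$ through all multiples of $d$.*

We will use the following uniqueness theorem [BGLY, Lemma 4.6].

**(U)** Two weakly geometric rough paths with the same signature, whose signature paths $t\mapsto\mathbb X_{0,t}$ are injective, are reparametrisations of each other.

**Examples.** Every locally injective $\mathbf X$ is tree-reduced. Otherwise, take $s<t$ with $\mathbb X_{s,t}=1$ and $t-s$ minimal; the two halves of this loop contradict (U). In particular, let $l^1,\dots,l^k$ be nonzero Lie polynomials of degree at most $m$, none a negative multiple of its predecessor. Then the tail of $e^{l^1}\cdots e^{l^k}$ is $\sum_j\|\pi_m(l^j)\|$. The real case of [LG] is $k=1$.

**Unreduced paths.** Every rectifiable rough path has the signature of a tree-reduced one, so Theorem 1 determines the tail in all cases. Indeed, Zorn's lemma and continuity give a minimal closed set $F\supset\{0,T\}$ such that $\mathbb X_{a,b}=1$ for each complementary interval $(a,b)$. The path $\int 1_F\,d\gamma$ gives the same signature, as one sees by deleting finitely many intervals and passing to the limit. It is tree-reduced by minimality.

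**Complex scalars.** For pure rough paths, Theorem 1 also holds over $\mathbb C$; see §6. For general paths it does not, since the signature of an arc in $V=\mathbb C$ depends only on its endpoints.

### Method

The proof in [LG] uses an eigenvalue of a single matrix exponential, so it needs constant velocity. The proof in [M] uses powers of linear functionals of first-level increments, and these do not see $\gamma^m$ when $m\ge2$. We use matrix developments, as in [HL, BGS, LG], in three steps.

1. Unitary developments reproduce the norm of $\mathcal L_m$ almost exactly (§3).
2. These developments may have very large norm on $V$, but only their norm on $\mathcal L_m$ matters when their growth is compared with $M$ (§4).
3. Unitarity allows a Phragmén–Lindelöf argument that excludes cancellation between different parts of the path (§5).

Stone–Weierstrass localisation and a Paley–Wiener viewpoint also appear in [M].

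## 2. Conventions and the upper bound

Put $E=\mathcal L_m$. Parametrise $\gamma$ so that $\dot\gamma=l=l_1+\dots+l_m$ satisfies $\sum_r\|l_r(t)\|=1$. Then $\Lambda=\int_0^T\|l_m\|\,dt$, and $t\mapsto\mathbb X_{0,t}$ is injective. By (1),
$$1\le M(\rho)\le\exp(\Lambda\rho^m+T\rho^{m-1})\qquad(\rho\ge1).\tag{2}$$
For $\Lambda'>\Lambda$, use $\|g_n\|\le\rho^{-n}M(\rho)$ with $\rho^m=n/(m\Lambda')$. Stirling's formula gives $L_m\le\Lambda'$, so $L_m\le\Lambda$. This proves Theorem 1 when $\Lambda=0$. **From now on, $\Lambda>0$.**

For a linear map $\Theta:V^{\otimes n}\to M_D(\mathbb C)$, let $\|\Theta\|_*$ be the sum of the dual norms of the real and imaginary parts of its entries. Define $(\Theta\cdot\Theta')(x\otimes y)=\Theta(x)\Theta'(y)$. Matrices carry the operator norm. By (N2),
$$\|\Theta\|\le\|\Theta\|_*,\qquad\|\Theta\cdot\Theta'\|_*\le\|\Theta\|_*\|\Theta'\|_*.\tag{3}$$

A *development* is a real-linear map $\Phi:V\to M_D(\mathbb C)$, extended multiplicatively to tensors. Matrices act on row vectors. By (2) and (3), the series $\Gamma_t=\Phi(\mathbb X_{s,t})$ converges absolutely. It solves $\dot\Gamma=\Gamma\,\Phi(l(t))$. Differentiating $\|y\Gamma_t\|^2$ gives
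$$\big|\log\|\Phi(\mathbb X_{s,t})\|\big|\le\int_s^t\tfrac12\|\Phi(l)+\Phi(l)^*\|.\tag{4}$$

We call $\Phi$ *unitary* if $\Phi(V)$ consists of skew-Hermitian matrices. It then maps all Lie polynomials to skew-Hermitian matrices. We call a development $B$ *admissible* if it is unitary and $\|B(e)\|\le\|e\|$ for all $e\in E$.

If $B$ is admissible and $A$ is any development of the same size, (4) gives
$$\log\|(A+zB)(g)\|\le\Lambda|\operatorname{Im}z^m|+O(1+|z|^{m-1})\qquad(z\in\mathbb C).\tag{5}$$
The left side is continuous and subharmonic in $z$.

## 3. Almost isometric unitary developments

**Proposition 2.** *For every $\varepsilon>0$ there is an admissible development $\beta$ such that, for all $e\in E$, we have $\|\beta(e)\|\ge(1-\varepsilon)\|e\|$ and the spectrum of $\beta(e)$ is symmetric about $0$.*

*Proof.* It suffices to find, for each $f\in(V^{\otimes m})^*$ and $\delta>0$, a unitary development $\beta_f$ with
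$$\big|\|\beta_f(e)\|-|f(e)|\big|\le\delta\|e\|\qquad(e\in E).\tag{6}$$
One then takes the direct sum of the $\beta_f$ and their complex conjugates over a finite $\delta$-net of the dual unit sphere, and multiplies by $(1+\delta)^{-1/m}$. For $m=1$, take $\beta_f=if$. Assume $m\ge2$.

*Step 1: a Poisson model.* Consider the phase space with coordinates $x_j\in V^{\otimes j}$ and $p_j\in(V^{\otimes j})^*$, $1\le j<m$, and bracket
$$\{F,G\}=\sum_j\big(\langle\partial_{x_j}G,\partial_{p_j}F\rangle-\langle\partial_{x_j}F,\partial_{p_j}G\rangle\big).$$
Set $x_0=1$ and $p_m=f$. For $u\in V^{\otimes r}$ with $1\le r\le m$, put
$$h_u=\sum_{j=0}^{m-r}p_{j+r}(x_j\otimes u).$$
Direct differentiation gives $\{h_u,h_{u'}\}=h_{[u,u']}$ when the total degree is at most $m$. For $e\in E$, the function $h_e$ is the constant $f(e)$.

Give $x_j$ weight $j$ and $p_j$ weight $m-j$. For $v\in V$, the function $h_v$ is homogeneous of weight $m-1$. A bracket of functions of weights $a$ and $a'$ has weight $a+a'-m$.

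*Step 2: a slow cutoff.* Let $\varrho$ be homogeneous of weight $1$, and smooth and positive away from the origin. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\eta<1$ put $s=\eta\log\varrho$ and $b_v=\chi(s)h_v$. These functions are smooth and compactly supported. Extend $v\mapsto b_v$ to a Lie homomorphism on the free Lie algebra.

For homogeneous $F,G$,
$$\{\varphi(s)F,\psi(s)G\}=\varphi\psi\,\{F,G\}+\eta\varphi'\psi\,F\{\log\varrho,G\}+\eta\varphi\psi'\,G\{F,\log\varrho\}.$$
The three homogeneous factors on the right have the same weight. By induction, $b_e-\chi(s)^mf(e)$ is a finite sum of terms $\eta^j\varphi(s)F$ with $j\ge1$. Here $\varphi$ and $F$ do not depend on $\eta$, and $\varphi$ is bounded. The function $F$ has weight $m(m-1)-(m-1)m=0$, so it is bounded too. Hence
$$\|b_e\|_\infty=|f(e)|+O(\eta)\|e\|.\tag{7}$$

*Step 3: quantisation.* We use the standard clock-and-shift quantisation of a torus. Fix $\eta$ and regard the $b_v$ as functions on a large torus of dimension $2\nu$. Its characters $\mathsf e_k$, indexed by $k=(k',k'')\in\mathbb Z^{2\nu}$, satisfy
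$$\{\mathsf e_k,\mathsf e_j\}=c\,\omega(k,j)\mathsf e_{k+j},\qquad\omega(k,j)=k'\cdot j''-k''\cdot j',$$
with $c>0$. The unitary operators
$$(W_k\psi)(x)=e^{\pi i(k'\cdot k''+2k''\cdot x)/N}\psi(x+k')$$
on $\ell^2((\mathbb Z/N)^\nu)$ satisfy $W_kW_j=e^{\pi i\omega(k,j)/N}W_{k+j}$.

For smooth $b$ put $Q_N(b)=\sum_k\hat b(k)W_k$. This is Hermitian when $b$ is real. By dominated convergence, $\|Q_N(b)Q_N(b')-Q_N(bb')\|\to0$, and the normalised trace of $Q_N(b)$ tends to the mean of $b$.

It follows that $\|Q_N(b)\|\to\|b\|_\infty$ for real $b$. For the lower bound, take traces of even powers. For the upper bound, take $a>\|b\|_\infty$ and note that
$$Q_N(b)^2+Q_N\big(\sqrt{a^2-b^2}\big)^2=a^2+o(1).$$

Let $\kappa=cN/(2\pi)$. Replace $\omega$ by $(N/\pi)\sin(\pi\omega/N)$ in the Poisson bracket. The map $-i\kappa Q_N$ sends this modified bracket to the commutator. The modified coefficient tends to $\omega$ and has modulus at most $|\omega|$, and the Fourier coefficients of $b_v$ decay rapidly. So the unitary development
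$$\beta_f(v)=-i\kappa^{1-1/m}Q_N(b_v)$$
satisfies $\|\beta_f(e)+iQ_N(b_e)\|\to0$ for $e\in E$. Thus $\|\beta_f(e)\|\to\|b_e\|_\infty$. This convergence of seminorms is uniform on the unit ball, as $E$ is finite-dimensional. With (7), this gives (6). ∎

## 4. Only the norm on $E$ matters

Put $\tau=\liminf_{\rho\to\infty}\rho^{-m}\log M(\rho)$.

**Proposition 3.** *If $B$ is admissible and $A$ is any development of the same size $D$, then*
$$\liminf_{r\to\infty}r^{-m}\max_{|z|=r}\log\|(A+zB)(g)\|\le\tau.$$

We first bound $B$ on a special subspace. Let $\mathrm{Sym}^kE=\operatorname{span}\{e^{\otimes k}:e\in E\}$ and
$$Z_k=\sum_{r=0}^{m-1}V^{\otimes r}\otimes\mathrm{Sym}^kE\otimes V^{\otimes(m-r)}\subset V^{\otimes(k+1)m}.$$

**Lemma 4.** $\limsup_{k\to\infty}\|B|_{Z_k}\|^{1/k}\le1$.

*Proof. Step 1: symmetric tensors.* We use the Weyl functional calculus [An]. The entire function $e+ie'\mapsto\exp(B(e)+iB(e'))$ has norm at most $\exp\|e'\|$. By the Paley–Wiener–Schwartz theorem [Hö, Theorem 7.3.1], there is a matrix-valued distribution $W$, supported in the unit ball of $E^*$, such that $\exp B(e)=\langle W,\,f\mapsto\exp(if(e))\rangle$. Comparing homogeneous terms gives
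$$B(x)=i^k\langle W,\,f\mapsto f^{\otimes k}(x)\rangle\qquad(x\in\mathrm{Sym}^kE).$$
The distribution $W$ has finite order $q$. Bounding derivatives of order at most $q$ on the ball of radius $1+\eta$, we obtain, for every $\eta>0$,
$$\|B(x)\|\le C_\eta k^q(1+\eta)^k\sup_{\|f_i\|\le1}|(f_1\otimes\dots\otimes f_k)(x)|.\tag{8}$$
By Hahn–Banach, we may take the $f_i$ in the unit ball of $(V^{\otimes m})^*$.

*Step 2: separating the offsets.* Let $K=(\dim V)^m$. We claim that the spaces
$$F_r=V^{\otimes r}\otimes E^{\otimes K}\otimes V^{\otimes(m-r)},\qquad0\le r<m,$$
are linearly independent. The argument is the synchronisation property of Lyndon words (cf. [GG]).

Fix an ordered basis of $V$. The *least word* of a nonzero tensor is the lexicographically least word with a nonzero coefficient. By triangularity of the Lyndon basis [R, Theorem 5.1], the least word of a nonzero element of $E$ is Lyndon, that is, smaller than all its proper nonempty suffixes. Taking tensor products of this basis shows that the least word of a nonzero element of $F_r$ has Lyndon factors of length $m$ at offsets $r,r+m,\dots,r+(K-1)m$.

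Suppose $xy$ and $yx'$ are Lyndon words of length $m$, with $x,y$ nonempty. Then $xy<y$, and these two words first differ within the length of $y$. So $xy<yx'$. A least word common to $F_r$ and $F_{r'}$, with $r\ne r'$, would therefore contain $2K$ strictly increasing factors of length $m$. There are only $K$ words of that length. Hence different $F_r$ have disjoint sets of least words, which proves the claim.

*Step 3.* Choose linear maps $P_r$ on $V^{\otimes(K+1)m}$ that are the identity on $F_r$ and zero on the other $F_{r'}$. Let $k>K$, and decompose $y\in Z_k$ as $\sum_ry_r$ according to the definition of $Z_k$. Then $y_r=(P_r\otimes\mathrm{id})y$. Write
$$y_r=\sum_{a,a'}a\otimes y_{r,a,a'}\otimes a',$$
where $a,a'$ are words of lengths $r,m-r$, and $y_{r,a,a'}\in\mathrm{Sym}^kE$. With stars denoting dual basis elements,
$$(f_1\otimes\dots\otimes f_k)(y_{r,a,a'})=(\varphi\otimes f_{K+2}\otimes\dots\otimes f_k\otimes a'^*)(y),$$
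where $\varphi=(a^*\otimes f_1\otimes\dots\otimes f_{K+1})\circ(P_r\otimes\mathrm{id})$. The norm of $\varphi$ is bounded independently of $k$. By (N2), the displayed quantity has modulus at most $C\|y\|$. Now apply (8) to each $y_{r,a,a'}$. The number of these tensors does not depend on $k$. ∎

*Proof of Proposition 3.* Fix $\eta>0$. By Lemma 4, we can fix $k$ so that, with $R=(k+1)m$, we have $2D^2\|B|_{Z_k}\|<e^{\eta R}$. Apply Hahn–Banach to the real and imaginary parts of the entries of $B|_{Z_k}$. This gives
$$B|_{V^{\otimes R}}=\Theta+\Delta,\qquad\|\Theta\|_*<e^{\eta R},\qquad\Delta|_{Z_k}=0.$$
Put $\Theta_z=(B+A/z)|_{V^{\otimes R}}-\Delta$, so that $\Theta_z\to\Theta$ as $z\to\infty$. There is $w_0\in(0,1)$ such that $\|\Theta_z+w\Delta\|_*\le e^{\eta R}$ for $|w|\le w_0$ and all large $|z|$.

For $n=qR+j$ with $0\le j<R$, cut $V^{\otimes n}$ into $q$ blocks of length $R$ and a remainder, and define
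$$\Psi_{z,w}=(\Theta_z+w\Delta)^{\cdot q}\cdot(B+A/z)|_{V^{\otimes j}}.$$
By (2) and (3), the function $G_z(w)=\sum_nz^n\Psi_{z,w}(g_n)$ is entire in $w$. Also $G_z(1)=(A+zB)(g)$. With $\rho=e^\eta|z|$, (3) gives
$$\|G_z(w)\|\le CM(\rho)\qquad(|w|\le w_0).\tag{9}$$

Next fix $w_1>1$ and put $Q=1+w_1\|\Delta\|_*$. Choose an $E$-valued step function $\sigma$ with $\int\|l_m-\sigma\|\le Q^{-2}$, and let $n_\sigma$ be its number of steps. Substitute
$$l=\sigma+(l_m-\sigma)+l_1+\dots+l_{m-1}$$
in (1), and expand each integrand into monomials $u_1\otimes\dots\otimes u_p$. Call a factor a *defect* unless it comes from the summand $\sigma$.

Consider a monomial of degree $n$ with $i$ defects. Each defect meets at most two blocks. Since the times in (1) are ordered, all but at most $2i+n_\sigma$ blocks lie inside a run of equal factors $e\in E$. For each such block, the monomial lies in $V^{\otimes a}\otimes Z_k\otimes V^{\otimes a'}$, with $Z_k$ in the position of that block. There we may replace $\Theta_z+w\Delta$ by $\Theta_z$. So for $|w|\le w_1$,
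$$\|z^n\Psi_{z,w}(u_1\otimes\dots\otimes u_p)\|\le C\rho^nQ^{2i+n_\sigma}\|u_1\|\cdots\|u_p\|.$$
Summing and integrating gives
$$\|G_z(w)\|\le CQ^{n_\sigma}\exp\big((\Lambda+2)\rho^m+TQ^2\rho^{m-1}\big)\qquad(|w|\le w_1).\tag{10}$$

The coefficient of $\rho^m$ in (10) does not depend on $w_1$. Put $\vartheta=\log(1/w_0)/\log(w_1/w_0)$. Hadamard's three circles theorem, applied to (9) and (10), gives
$$\log\|G_z(1)\|\le\log M(\rho)+\vartheta(\Lambda+2)\rho^m+O(\rho^{m-1}).$$
So the liminf in the proposition is at most $e^{m\eta}(\tau+\vartheta(\Lambda+2))$. Let $w_1\to\infty$ and then $\eta\to0$. ∎

## 5. Developments of nearly maximal growth

For a continuous function $u$ on $\mathbb C$, define
$$J_u(r)=\frac{2}{\pi r^m}\int_0^\pi u(re^{i\theta/m})\sin\theta\,d\theta,\qquad J_u(\infty)=\liminf_{r\to\infty}J_u(r).$$
The normalisation gives $J_u=1$ for $u=\operatorname{Im}z^m$.

**Proposition 5.** *For every $\Lambda'<\Lambda$ there are a development $A$ and an admissible $B$ such that $u(z)=\log\|(A+zB)(g)\|$ satisfies $J_u(\infty)\ge\Lambda'$.*

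We need three lemmas. The first is a variant of Ahlfors' form of the Phragmén–Lindelöf principle [Ah].

**Lemma 6.** *Let $u$ be continuous and subharmonic, and let $b\ge0$. Suppose $u(z)\le b(1+|z|^{m-1})$ whenever $z^m\in\mathbb R$. Then $J_u(\infty)\ge J_u(r)-c_mb/r$ for all $r\ge1$, where $c_m$ depends only on $m$.*

*Proof.* The harmonic function
$$h(z)=b+\frac{b\,\operatorname{Re}\big((ze^{-i\pi/(2m)})^{m-1}\big)}{\sin(\pi/(2m))}$$
is nonnegative on the sector $0\le\arg z\le\pi/m$. It equals $b(1+|z|^{m-1})$ on the boundary rays, and $0\le J_h(r)\le c_mb/r$ for $r\ge1$. It therefore suffices to show that $J_{u-h}$ is nondecreasing.

The function $v(w)=(u-h)(w^{1/m})$ is subharmonic in the upper half-plane and nonpositive on $\mathbb R$. On the upper half of the disc $|w|<R$, it is bounded above by the Poisson integral of the odd extension of its values on the upper semicircle. Thus
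$$v(se^{i\theta})\le\sum_{j\ge1}a_j(s/R)^j\sin j\theta,\qquad a_j=\frac2\pi\int_0^\pi v(Re^{i\theta})\sin j\theta\,d\theta.$$
Integrating against $\sin\theta$ gives $J_{u-h}(s^{1/m})\le a_1/R=J_{u-h}(R^{1/m})$. ∎

Fix $\varepsilon$ and $\beta$ as in Proposition 2. For $I=[s,t]$, put $\gamma^m(I)=\gamma^m_t-\gamma^m_s$ and $u_I(z)=\log\|(z\beta)(\mathbb X_{s,t})\|$.

**Lemma 7.** *For all sufficiently short intervals $I$,*
$$J_{u_I}(\infty)\ge(1-\varepsilon)\|\gamma^m(I)\|-C_\beta|I|^{1+1/(m+1)}.$$

*Proof.* Let $h=|I|$, $r=h^{-1/(m+1)}$ and $a=\gamma^m(I)$. Then $hr^m=r^{-1}$ and $hr^{m-1}=r^{-2}$. For $z=re^{i\theta/m}$, (1) gives
$$(z\beta)(\mathbb X_{s,t})=1+z^m\beta(a)+O(r^{-2}).$$
The matrix $\beta(a)$ has the eigenvalue $-i\|\beta(a)\|$, and $r^m\|\beta(a)\|\le r^{-1}$. So for small $h$,
$$u_I(z)\ge r^m\|\beta(a)\|\sin\theta-Cr^{-2}.$$
Hence $J_{u_I}(r)\ge\|\beta(a)\|-Ch/r$. By (4), Lemma 6 applies with $b=Ch$, and the result follows. ∎

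The next lemma uses tree-reducedness to build a development that reads the time.

**Lemma 8.** *For every $\delta>0$ there are a unitary development $\alpha$, a unit row vector $\xi$ and a Hermitian matrix $H$ such that, with $\xi_t=\xi\,\alpha(\mathbb X_{0,t})$, the function $\phi(t)=\xi_tH\xi_t^*$ satisfies $|\phi(t)-t|<\delta$ on $[0,T]$.*

*Proof.* Functions $\phi$ of this form contain the constants and form a real algebra. For sums and products, use $\alpha\otimes1+1\otimes\alpha'$ and $\xi\otimes\xi'$, with $H\otimes1+1\otimes H'$ or $H\otimes H'$. By Stone–Weierstrass, it suffices to separate two points $s<t$. We use a separation argument as in [CL].

Some level $x_n$ of $\mathbb X_{s,t}$ with $n\ge1$ is nonzero. Suppose $\alpha(\mathbb X_{s,t})=1$ for all unitary $\alpha$ of size $n+1$. Scaling $\alpha$ gives $\alpha(x_n)=0$. This polynomial identity holds on a real form of $\operatorname{Hom}(V,M_{n+1}(\mathbb C))$, so it holds on the whole space. Take $\alpha(v)$ with superdiagonal $f_1(v),\dots,f_n(v)$ and all other entries zero. We get $(f_1\otimes\dots\otimes f_n)(x_n)=0$ for all $f_i\in V^*$, a contradiction.

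So $\alpha(\mathbb X_{s,t})\ne1$ for some unitary $\alpha$. After replacing $\alpha$ by $\alpha\oplus0$, this matrix is not scalar. Choose $\xi$ so that $\xi_s$ and $\xi_t$ are not proportional, and take $H=\xi_s^*\xi_s$. ∎

*Proof of Proposition 5.* The idea is to let $N$ copies of this clock switch between independent copies of $\beta$, and to apply Lemma 6 uniformly in $N$.

*Step 1: construction.* Let $t_j=jT/k$ and $0<\delta<T/(4k)$. For $1\le j\le k$, put $I_j=[t_{j-1}+2\delta,t_j-2\delta]$. Choose smooth $\chi_j:\mathbb R\to[0,1]$, supported in $(t_{j-1},t_j)$ and equal to $1$ on $[t_{j-1}+\delta,t_j-\delta]$. Take $\alpha,\xi,H,\phi$ from Lemma 8, with $\alpha$ acting on a space $\mathcal K$. Constants in Steps 1–4 may depend on these choices, but not on $N$ or $z$.

For an operator $P$ on $\mathcal K$, let $\overline P=\frac1N\sum_{i=1}^NP^{(i)}$ on $\mathcal K^{\otimes N}$, where $P^{(i)}$ acts on the $i$th factor. Let $\mathcal H$ be the $k$th tensor power of the space of $\beta$, and let $\beta_j$ be $\beta$ acting on its $j$th factor. On $\mathcal K^{\otimes N}\otimes\mathcal H$ define
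$$A_N(v)=N\,\overline{\alpha(v)}\otimes1,\qquad B_N(v)=\sum_j\chi_j(\overline H)\otimes\beta_j(v).$$
Both developments are unitary. The $\chi_j$ have disjoint supports, so for $e\in E$,
$$B_N(e)=\sum_j\chi_j(\overline H)^m\otimes\beta_j(e),$$
and $B_N$ is admissible. Put $\Phi_{N,z}=A_N+zB_N$ and $u_N(z)=\log\|\Phi_{N,z}(g)\|$.

*Step 2: a law of large numbers.* Say that a bounded sequence of operators $C_N$ has *value* $c\in\operatorname{End}\mathcal H$ at time $t$ if
$$\|(\xi_t^{\otimes N}\otimes y)C_N-\xi_t^{\otimes N}\otimes yc\|\to0\qquad\text{for all }y\in\mathcal H.$$
Values respect sums, products and limits that are uniform in $N$. The sequence $\overline P$ has the scalar value $\xi_tP\xi_t^*$, since the squared error is $O(1/N)$.

Let $\partial_v=[A_N(v),\cdot\,]$. This is a derivation, and $\partial_v\overline P=\overline{[\alpha(v),P]}$.

We claim that for $\chi\in C_c^\infty(\mathbb R)$, the sequence $\partial_{v_1}\cdots\partial_{v_p}\chi(\overline H)$ is bounded and has the scalar value
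$$\chi(\phi(t))\ \text{ if }p=0,\qquad\sum_{i=1}^pa_i(t)\chi^{(i)}(\phi(t))\ \text{ if }p\ge1,\tag{11}$$
where the $a_i$ are continuous and independent of $\chi$.

For $\chi(x)=x^n$, Leibniz's rule gives (11) and the bound $(n+1)^pC^{n+p}$. Summing the power series gives (11) for $\chi(x)=e^{isx}$. Iterating the identity
$$\partial_ve^{is\overline H}=is\int_0^1e^{is\lambda\overline H}(\partial_v\overline H)e^{is(1-\lambda)\overline H}\,d\lambda$$
gives $\|\partial_{v_1}\cdots\partial_{v_p}e^{is\overline H}\|\le C(1+|s|)^p$ for real $s$. Fourier inversion and dominated convergence prove the claim.

*Step 3: uniform bounds.* For $x\in\mathcal L_r$, induction on $r$ and the Jacobi identity give
$$\Phi_{N,z}(x)=A_N(x)+z^rB_N(x)+\sum_{p=1}^{r-1}z^pC_{N,p}(x).\tag{12}$$
Here $C_{N,p}(x)$ is a linear combination, with coefficients independent of $N$, of iterated commutators of $p$ operators of the form $\partial_{v_1}\cdots\partial_{v_i}B_N(v)$. Each term contains $r-p\ge1$ derivations in total. By Step 2, the $C_{N,p}$ are bounded in $N$. So (4) gives
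$$|u_N(z)|\le\Lambda|\operatorname{Im}z^m|+b(1+|z|^{m-1}),\quad\text{with }b\text{ independent of }N.\tag{13}$$
The same bound holds for $\log\|\Phi_{N,z}(\mathbb X_{t,T})\|$.

Operators on different factors of $\mathcal H$ commute. By (11) and (12), the sequence $\Phi_{N,z}(l(t))-A_N(l(t))$ therefore has a value $\sum_jc_j(t,z)$ at time $t$, where $c_j$ acts only on the $j$th factor. The $c_j$ are measurable in $t$, and
$$\sum_j\|c_j(t,z)\|\le|z|^m+C(1+|z|^{m-1}).\tag{14}$$
If $t\in I_i$, then every $\chi_j$ is constant near $\phi(t)$, so the terms containing derivations have value zero. Thus
$$c_i(t,z)=(z\beta_i)(l(t)),\qquad c_j(t,z)=0\ \ (j\ne i)\qquad\text{for }t\in I_i.\tag{15}$$

*Step 4: the limit $N\to\infty$.* Fix $z$. On the $j$th factor of $\mathcal H$, solve $\dot Y_j=Y_jc_j$ with $Y_j(0)=1$. For $y\in\mathcal H$ put
$$\psi_N(t)=\xi_t^{\otimes N}\otimes y\,\big(Y_1(t)\otimes\dots\otimes Y_k(t)\big).$$
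Since $l(t)$ is a Lie polynomial, $A_N(l(t))=N\overline{\alpha(l(t))}\otimes1$, and this operator generates the evolution of $\xi_t^{\otimes N}$. Hence $\dot\psi_N-\psi_N\Phi_{N,z}(l(t))$ is uniformly bounded and tends to zero for almost every $t$. By dominated convergence,
$$\psi_N(T)-\psi_N(0)\Phi_{N,z}(g)=\int_0^T\big(\dot\psi_N-\psi_N\Phi_{N,z}(l(t))\big)\Phi_{N,z}(\mathbb X_{t,T})\,dt\to0.$$
Operator norms multiply under tensor products, so $\liminf_Nu_N(z)\ge\sum_j\log\|Y_j(T)\|$.

Let $\Omega=[0,T]\setminus\bigcup_jI_j$, a set of measure $4k\delta$. Factor $Y_j(T)$ into the propagators before, during and after $I_j$. Bounding the inverses of the outer two and using (15) gives
$$\log\|Y_j(T)\|\ge u_{I_j}(z)-\int_\Omega\|c_j(t,z)\|\,dt.$$
By (14),
$$\liminf_Nu_N(z)\ge\sum_ju_{I_j}(z)-4k\delta|z|^m-C(1+|z|^{m-1}).\tag{16}$$

*Step 5: conclusion.* By (13), Fatou's lemma applies to $J_{u_N}(r)$ for fixed $r\ge1$, and Lemma 6 applies to every $u_N$ with the same $b$. Since $16/\pi<6$, (16) gives
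$$\sup_NJ_{u_N}(\infty)\ge\sum_jJ_{u_{I_j}}(r)-6k\delta-C/r.$$
Let $r\to\infty$. For large $k$, Lemma 7 yields
$$\sup_NJ_{u_N}(\infty)\ge(1-\varepsilon)\sum_j\|\gamma^m(I_j)\|-C_\beta T(T/k)^{1/(m+1)}-6k\delta.$$
As $\delta\to0$ and then $k\to\infty$, the right side tends to $(1-\varepsilon)\Lambda$. Since $\varepsilon$ was arbitrary, the proposition follows. ∎

## 6. Proof of Theorem 1

### Part (a)

Take $u$ from Proposition 5. By (5) and Proposition 3, there is a sequence $r\to\infty$ along which
$$r^{-m}u(re^{i\theta/m})\le\min\{\Lambda\sin\theta,\tau\}+o(1),$$
uniformly for $\theta\in[0,\pi]$. Integrating and letting $\Lambda'\uparrow\Lambda$ gives
$$\Lambda\le\frac2\pi\int_0^\pi\min\{\Lambda\sin\theta,\tau\}\sin\theta\,d\theta.$$
If $\tau<\Lambda$, the right side is strictly less than $\Lambda$. So $\tau\ge\Lambda$, and (2) completes the proof of (a).

### Convergence along multiples of $d$

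Put $b_n=(n/m)!\,\Lambda^{-n/m}\|g_n\|$. By §2, $\limsup b_n^{1/n}\le1$.

As in [CLN], the shuffle identity writes $g_j\otimes g_{n-j}$ as a sum of $\binom nj$ permuted copies of $g_n$. Use (N3), equality in (N1), and $x!\,y!\le(x+y)!$ for $x,y\ge0$. This gives
$$b_jb_{n-j}\le\binom njb_n.\tag{17}$$
So $\{n:b_n>0\}$ is closed under addition and contains all large multiples of $d$.

Fix $0<\varepsilon<1/4$. Given large $n$, define $x$ and $\rho$ by $x=\Lambda\rho^m=(1-3\varepsilon/2)n/m$. By (a), $\log M(\lambda\rho)=\lambda^mx+o(n)$ for each fixed $\lambda>0$. We have
$$\sum_{j>(1-\varepsilon)n}\rho^j\|g_j\|\le\lambda^{-(1-\varepsilon)n}M(\lambda\rho)\qquad(\lambda>1),$$
$$\sum_{j<(1-2\varepsilon)n}\rho^j\|g_j\|\le\lambda^{-(1-2\varepsilon)n}M(\lambda\rho)\qquad(\lambda<1).$$
Taking $\lambda$ close to $1$ shows that both sums are $o(M(\rho))$. Hence some $j\in[(1-2\varepsilon)n,(1-\varepsilon)n]$ satisfies
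$$e^{x-o(n)}\le\rho^j\|g_j\|=b_j\frac{x^{j/m}}{(j/m)!}\le b_je^x.$$
In particular $d\mid j$. Let $\mathsf h(p)=-p\log p-(1-p)\log(1-p)$. By (17), for all multiples $n$ of $d$ above a threshold $n_0$,
$$\log b_n\ge\log b_{n-j}-(\varepsilon+\mathsf h(2\varepsilon))n,\qquad\varepsilon n\le n-j\le n/2.$$
Enlarge $n_0$ so that $b_i>0$ for all multiples $i\ge\varepsilon n_0$ of $d$. Iterating until the index is at most $n_0$ gives
$$\log b_n\ge-2(\varepsilon+\mathsf h(2\varepsilon))n-C_\varepsilon.$$
Since $\varepsilon$ was arbitrary, $b_n^{1/n}\to1$ along the multiples of $d$.

### The integer $d$ divides $m$

Let $\zeta=e^{2\pi i/d}$. Then $(A+zB)(g)=(\zeta A+\zeta zB)(g)$. Apply (5) to both sides and use Proposition 5. This gives
$$1\le\frac2\pi\int_0^\pi\min\{\sin\theta,|\sin(\theta+2\pi m/d)|\}\sin\theta\,d\theta.$$
The minimum must therefore equal $\sin\theta$ everywhere. Taking $\theta=\pi/2$ gives $d\mid2m$.

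Let $2^a$ be the largest power of $2$ dividing every $r$ for which $\gamma^r$ is nonconstant. Since $\Lambda>0$, we have $2^a\mid m$. Suppose $2^{a+1}\mid d$. Multiply each nonconstant $\gamma^r$ by $(-1)^{r/2^a}$. This multiplies each nonzero level $n$ of $\mathbb X_{0,t}$ by $(-1)^{n/2^a}$, so the new signature path is injective and also ends at $g$. By (U), the new rough path is a reparametrisation of $\mathbf X$. Both have unit speed, so they coincide. This is impossible, because some nonconstant $\gamma^r$ changed sign.

Thus $2^{a+1}\nmid d$, and with $d\mid2m$ this gives $d\mid m$. Part (c) is proved, and (b) follows from it. ∎

### Pure rough paths over $\mathbb C$

Let $g=\exp l$ over a finite-dimensional complex space, with $l_m\ne0$. Li and Gao [LG, §4] construct a development $\Phi$ that has norm at most $1$ on every $V^{\otimes n}$ and for which $\|l_m\|$ is an eigenvalue of $\Phi(l_m)$. By continuity of eigenvalues,
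$$M(\rho)\ge\Big\|\exp\sum_r\rho^r\Phi(l_r)\Big\|\ge\exp\big((\|l_m\|-o(1))\rho^m\big).$$
With (2), this gives (a). The proof of convergence along multiples of $d$ applies unchanged, and $d\mid m$ because $l=\log g$. So (b) and (c) hold for these paths too.
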